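\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mto}{\rightrightarrows}

\title{Efroymson's extension theorem in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{o-minimal structures, Nash functions, quasi-analytic functions, extension theorem, global equations, branched coverings}
\subjclass[2020]{14P20, 03C64, 32B20, 58A07, 57M12}

\begin{document}

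\begin{abstract}
Efroymson's Extension Theorem says that a Nash function given near the zero set of a Nash function $h$ agrees modulo $h$ with a global Nash function. We prove it for the definable $\C^\infty$ (resp.\ analytic) functions of every o-minimal structure that admits $\C^\infty$ (resp.\ analytic) cell decomposition. We also show that equations given near a closed set can be replaced with global ones. In particular, closed definable submanifolds have global equations, and definable functions extend from them. For compact sets these results hold in all o-minimal structures. The extension is given by a finite linear formula, which comes from a topological fact: every finite complex retracts onto each of its nonempty subcomplexes by a multivalued mapping built from square roots.
\end{abstract}

\maketitle

\section{Introduction}

The article \cite{Ef} in which G.~Efroymson established his approximation theorem is devoted to the following result (see also \cite{Pe} and \cite[Section 8.9]{BCR}).

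\begin{thm}\label{thm_ef}
Let $h$ be a Nash function on a Nash submanifold $M$ of $\R^n$, and let $f$ be a Nash function on an open semialgebraic neighborhood $U$ of $h^{-1}(0)$. There is a Nash function $g$ on $M$ such that $g-f$ is, on $U$, the product of $h$ and a Nash function.
\end{thm}

This theorem is a substitute for Cartan's Theorem B, which fails for Nash functions \cite{Hu}. It implies that Nash functions extend from closed Nash submanifolds. Approximation lets one construct functions satisfying open conditions, whereas extension lets one impose equalities as well.

A.~Valette and G.~Valette \cite{VV} carried the approximation theorem over to the polynomially bounded o-minimal structures that admit $\C^\infty$ cell decomposition (see \cite{NVV} for later refinements). Here we prove the extension theorem in this framework, and in fact without any restriction on growth and for analytic as well as $\C^\infty$ functions (Theorem \ref{thm_main}). The equations need only be given near their zero set, and we show that they can then be replaced with global ones. Consequently, every closed definable submanifold is the nonsingular zero set of global definable functions, and its definable functions extend (Theorem \ref{thm_sub}). For mappings into a manifold, the only obstruction to extension is topological (Theorem \ref{thm_maps}). This applies for instance to globally subanalytic functions, to the structures generated by quasi-analytic Denjoy--Carleman classes, and to the analytic functions definable in $\R_{\exp}$. When the zero set is compact, no assumption on the o-minimal structure is needed.

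Three cases were known. The semialgebraic case is covered by \cite{Ef,CRS,CS}. For $\C^\infty$ functions in structures that define the exponential and admit $\C^\infty$ cell decomposition, one can use Fischer's partitions of unity \cite{Fi}. For compact globally subanalytic data, one can apply Cartan's theorems \cite{Ca} on a sphere. Related recent works are \cite{FG}, on the necessity of coherence for analytic and Nash extension, and \cite{De}, on definable complex curves.

None of these three methods is available in general. The proofs for Nash functions rest on algebraicity. Analytic functions have no partitions of unity, and neither do the $\C^\infty$ functions of a polynomially bounded structure \cite{Mi}. The integrals and series of Cartan's theory do not preserve definability. What one can do with an unknown definable function $f$ on a submanifold $X\subset M$ is to compose it with a mapping $M\to X$, but there is usually no retraction of $M$ onto $X$.

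We get around this obstruction with two observations. The first is that a retraction always exists if it is allowed to be multivalued and to involve complex square roots (Theorem \ref{thm_top}). This statement is suggested by the Dold--Thom theorem on symmetric products \cite{DT}, and its proof uses results of Serre and James. The second is that the equation $w^2=z$ can be traded for $w^4=z^3\bar z$, and that summing a smooth function over the solutions of the latter gives a smooth function of $z$, even at the origin (Lemma \ref{lem_trace}). The extension of $f$ is a weighted sum of its values along the branches of the retraction.

We use neither of Efroymson's theorems, so the argument is also a new proof of Theorem \ref{thm_ef}. We do not treat the sheaf-theoretic problems solved for Nash functions in \cite{CRS,CS}, in which the data along a singular set are given chart by chart rather than on one neighborhood.

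\section{Framework and basic facts}

Throughout, $r$ stands for $\infty$ or $\omega$, and $\C^\omega$ means real analytic. Submanifolds have no boundary, and their components may have different dimensions. We identify $\CC$ with $\R^2$, so that regularity of functions of complex variables is meant in the real sense. The graph of a mapping $f$ is denoted $\Gamma_f$, and $\one$ is a tuple $(1,\dots,1)$ of the appropriate length.

\subsection{O-minimal structures}
We fix an o-minimal structure $\D$ expanding the real field and refer to \cite{vdD} for the basic theory. Given definable sets $A$ and $B$, we write $\D^0(A,B)$ for the set of continuous definable mappings $A\to B$. If $A$ and $B$ are $\C^r$ submanifolds, $\D^r(A,B)$ is the subset of $\C^r$ mappings. We omit $B$ when $B=\R$, and $\D^+(A)$ is the set of positive elements of $\D^0(A)$.

The structure \emph{admits $\C^r$ cell decomposition} if every definable function on an open set is $\C^r$ on a definable dense open subset. The cell decomposition theorem then holds with $\C^r$ cells and $\C^r$ functions. This is so with $r=\omega$ for the semialgebraic sets, $\R_{\rm an}$, $\R_{\exp}$ and $\R_{\rm an,exp}$ \cite{DM}, and with $r=\infty$ for the Denjoy--Carleman structures \cite{RSW}. It is not always so \cite{LR}, and we assume it only where we say so.

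The following standard facts hold in every o-minimal structure. The first two come from triangulation \cite[Chapter 8]{vdD}.
\begin{enumerate}
\item[(F1)] If $A$ is a closed definable subset of a definable set $B$, every element of $\D^0(A)$ (resp.\ $\D^+(A)$) extends to an element of $\D^0(B)$ (resp.\ $\D^+(B)$).
\item[(F2)] For every definable set $X$ there are a compact polyhedron $K$ and mappings $p\in\D^0(X,K)$, $q\in\D^0(K,X)$ such that $q\circ p$ is definably homotopic to the identity.
\item[(F3)] Every definable $\C^r$ submanifold $M$ of $\R^n$ has a \emph{tubular neighborhood} $\rho:\Omega\to M$. This means that $\Omega$ is a definable open neighborhood of $M$, that $\rho\in\D^r(\Omega,M)$, and that $\rho(x)$ is the point of $M$ nearest to $x$.
\end{enumerate}

\subsection{Efroymson's topology}
The sets $\{g:|g-f|<\ep\}$, $\ep\in\D^+(A)$, form a basis of neighborhoods of $f$ for \emph{Efroymson's topology} on $\D^0(A,B)$. Unless otherwise stated, limits and approximations of definable mappings refer to it. We shall often use the next lemma without mention.

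\begin{lem}\label{lem_tube}
Let $f\in\D^0(A,B)$ and let $O$ be a definable open neighborhood of $\Gamma_f$ in $A\times B$. There is $\ep\in\D^+(A)$ such that $O$ contains every $(x,y)\in A\times B$ with $|y-f(x)|\le\ep(x)$.
\end{lem}

\begin{proof}
Let $2\ep(x)$ be the minimum of $1$ and the distance from $(x,f(x))$ to $(A\times B)\setminus O$.
\end{proof}

\subsection{The extension theorem}
We can now state the main results.

\begin{thm}\label{thm_main}
Let $M$ be a definable $\C^r$ submanifold of $\R^n$, let $U$ be a definable open subset of $M$, and let $h_1,\dots,h_k\in\D^r(U)$ have a common zero set $X$ which is closed in $M$. Assume that $\D$ admits $\C^r$ cell decomposition or that $X$ is compact. Let $I$ be the ideal of $\D^r(U)$ generated by $h_1,\dots,h_k$.
\begin{enumerate}[(i)]
\item For every $f\in\D^r(U)$ there is $g\in\D^r(M)$ such that $g_{|U}-f\in I$.
\item There are $g_0,\dots,g_k\in\D^r(M)$ whose common zero set is $X$, whose restrictions to $U$ generate $I$, and for which restriction induces an isomorphism
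$$\D^r(M)/(g_0,\dots,g_k)\simeq\D^r(U)/I.$$
\end{enumerate}
\end{thm}

Call an operator $T$, from functions on $B$ to functions on $A$, \emph{elementary} if
\begin{equation}\label{eq_elem}
Tf(x)=\sum_{i=1}^N c_i(x)\,f(\varphi_i(x))
\end{equation}
for some definable, possibly discontinuous, mappings $c_i:A\to\R$ and $\varphi_i:A\to B$ independent of $f$. Such an operator is linear and preserves definability.

\begin{thm}\label{thm_sub}
Let $X\subset M$ be nonempty definable $\C^r$ submanifolds of $\R^n$, with $X$ closed in $M$. Assume that $\D$ admits $\C^r$ cell decomposition or that $X$ is compact.
\begin{enumerate}[(i)]
\item There is an elementary operator $T:\C^r(X)\to\C^r(M)$ such that $Tf$ extends $f$ for all $f$. In particular, the restriction $\D^r(M)\to\D^r(X)$ is onto.
\item The kernel of this restriction is generated by finitely many functions. Their common zero set is $X$, and their differentials span the conormal space of $X$ in $M$ at every point of $X$.
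\end{enumerate}
\end{thm}

\section{Some preliminary lemmas}

For $z\in\CC$ we set
$$Q(z):=\{w\in\CC: w^4=z^3\bar z\}.$$
This set is an orbit of the multiplication by $i$, and $|w|=|z|$ for all $w\in Q(z)$. It follows that if $P$ is a space and $O$ is open in $P\times\CC$, then so is
\begin{equation}\label{eq_Oprime}
O':=\{(y,z)\in P\times\CC:\{y\}\times Q(z)\subset O\}.
\end{equation}
The next lemma is related to Schwarz's theorem on smooth invariants \cite{Sc}, but a direct proof is short.

\begin{lem}\label{lem_trace}
Let $P$ be a $\C^r$ manifold and let $F$ be a complex-valued $\C^r$ function on an open subset $O$ of $P\times\CC$. Then
$$SF(y,z):=\sum_{k=0}^3F(y,i^kw),\qquad\text{where } w\in Q(z),$$
is a $\C^r$ function on $O'$.
\end{lem}

\begin{proof}
Over $\CC\setminus\{0\}$, the elements of $Q(z)$ are locally analytic functions $w(z)$. We may thus work near a point $(y_0,0)$, in a chart of $P$. The operator $S$ kills the monomial $w^a\bar w^b$ unless $a\equiv b\pmod 4$. In the latter case the relations $w\bar w=z\bar z$ and $w^4=z^3\bar z$ give
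\begin{equation}\label{eq_mono}
w^a\bar w^b=z^{(3a+b)/4}\,\bar z^{(a+3b)/4},
\end{equation}
which is a monomial of the same degree. Hence $S$ takes a power series in $y-y_0,w,\bar w$ that converges absolutely on a polydisc to a power series in $y-y_0,z,\bar z$ that converges absolutely on the same polydisc. This settles the case $r=\omega$.

If $r=\infty$, fix $m$ and write $F=F_m+\Theta$, where $F_m$ is the Taylor polynomial of order $m$ of $F$ with respect to $w,\bar w$. By \eqref{eq_mono}, $SF_m$ is $\C^\infty$. A derivative of $\Theta$ that has order $j\le m$ in $w,\bar w$ is $O(|w|^{m+1-j})$. The branches $w(z)$ are positively homogeneous of degree $1$, so their derivatives of order $j$ are $O(|z|^{1-j})$. By the chain rule, all the derivatives of order at most $m$ of $S\Theta$ on $\{z\ne0\}$ are $O(|z|)$, locally uniformly in $y$. As $S\Theta$ vanishes on $\{z=0\}$, it is $\C^m$. Since $m$ is arbitrary, $SF$ is $\C^\infty$.
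\end{proof}

\begin{lem}\label{lem_div}
Let $M$ be a definable $\C^r$ submanifold, $W$ a definable open subset of $M\times\R$, and $G\in\D^r(W)$. There is a definable $\C^r$ function $\Delta G$ on $\{(x,t)\in W:(x,0)\in W\}$ such that
$$G(x,t)=G(x,0)+t\,\Delta G(x,t).$$
\end{lem}

\begin{proof}
The identity defines $\Delta G$ for $t\ne0$, and we set $\Delta G(x,0):=\partial_tG(x,0)$. This function is definable, and near $\{t=0\}$ it equals $\int_0^1\partial_tG(x,st)\,ds$.
\end{proof}

We shall need approximation of continuous functions. For $r=\infty$, the next proposition is due to A.~Valette and G.~Valette \cite{VV} in the polynomially bounded case and to Fischer \cite{Fi} otherwise. As we also need it for $r=\omega$, we include a proof. The idea of pushing $\R^n$ into a cell one coordinate at a time is taken from \cite[Lemma 4.1]{VV}.

\begin{pro}\label{pro_app}
If $\D$ admits $\C^r$ cell decomposition, then $\D^r(\R^n)$ is dense in $\D^0(\R^n)$.
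\end{pro}

\begin{proof}
Let $\A$ be the closure of $\D^r(\R^n)$. It is stable under sums, products, and quotients by nowhere vanishing elements.

\setcounter{step}{0}
\begin{step}
Every $\ep\in\D^+(\R^n)$ is bounded below by a positive $\delta\in\D^r(\R^n)$.

The nonincreasing function $\mu(s):=\min\{\ep(x):|x|^2\le s\}$ is $\C^r$ near $[s_0,\infty)$ for some $s_0>0$, and we take $\delta(x):=\frac12\mu(s_0+|x|^2)$.

Since $0\le\sqrt{|g|^2+\delta^2}-|g|\le\delta$, it follows that $|g|\in\A$ for every tuple $g$ of elements of $\A$. In particular $\A$ is stable under $\max$ and $\min$.
\end{step}

\begin{step}
Let $C\subset\R^n$ be a $\C^r$ cell, let $K\subset C$ be definable and closed in $\R^n$, and let $\delta\in\D^+(\R^n)$. There is $\rho\in\D^r(\R^n,C)$ such that $|\rho(x)-x|<\delta(x)$ on $K$.

Let $\pi_j:\R^n\to\R^j$ be the projection onto the first $j$ coordinates and put $C_j:=\pi_j(C)$. We show by induction on $j$ that $\pi_j$ can be approximated on $K$ by mappings $\rho_j\in\D^r(\R^n,C_j)$. This is trivial for $j=0$. If $C_j$ is the graph of $\xi$, take $\rho_j:=(\rho_{j-1},\xi\circ\rho_{j-1})$.

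Suppose that $C_j$ is a band between $\xi<\xi'$, and put $a:=\xi\circ\rho_{j-1}$ and $b:=\xi'\circ\rho_{j-1}$. If $\rho_{j-1}$ is close enough to $\pi_{j-1}$ on $K$, then $a<x_j<b$ on $K$. Take an arbitrarily small positive $\eta\in\D^r(\R^n)$ with $2\eta<b-a$. The function $\max(a+\eta,\min(x_j,b-\eta))$, where infinite bounds are omitted, belongs to $\A$. Let $y\in\D^r(\R^n)$ differ from it by less than $\eta$. Then $a<y<b$ on $\R^n$ and $|y-x_j|<2\eta$ on $K$, so we can take $\rho_j:=(\rho_{j-1},y)$.
\end{step}

\begin{step}
Every $f\in\D^0(\R^n)$ belongs to $\A$.

Given $\ep\in\D^+(\R^n)$, choose a positive $\delta\in\D^r(\R^n)$ such that $|x'-x|<\delta(x)$ implies $|f(x')-f(x)|<\ep(x)$. Decompose $\R^n$ into $\C^r$ cells $B_1,\dots,B_s$ on each of which $f$ is $\C^r$. We can number them so that every $B_1\cup\dots\cup B_i$ is closed: order the cells of $\R^{n-1}$ in this way by induction, and over each of them list the graphs before the bands.

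We define successively $\rho_i\in\D^r(\R^n,B_i)$ and
$$\chi_i(x):=\max\big(0,\delta(x)-|\rho_i(x)-x|\big),$$
in such a way that $\chi_1+\dots+\chi_i>0$ on $B_1\cup\dots\cup B_i$. To get $\rho_i$, apply Step 2 to the zero set of $\chi_1+\dots+\chi_{i-1}$ in $B_1\cup\dots\cup B_i$, which is closed and contained in $B_i$. The function
$$g:=\frac{\sum_i\chi_i\cdot(f\circ\rho_i)}{\sum_i\chi_i}$$
belongs to $\A$. Wherever $\chi_i>0$ we have $|f\circ\rho_i-f|<\ep$, so $|g-f|<\ep$. As $\A$ is closed, $f\in\A$.\qedhere
\end{step}
\end{proof}

\begin{dfn}\label{dfn_ap}
A definable $\C^r$ submanifold $M$ of $\R^n$ has the \emph{approximation property} if, for every $k$ and every closed definable subset $Y$ of $M\times\R^k$ whose projection to $M$ is proper, the restrictions of the elements of $\D^r(M\times\R^k)$ are dense in $\D^0(Y)$.
\end{dfn}

\begin{rem}\label{rem_ap}
Compact submanifolds have this property, by the Weierstrass theorem. So does $M$ if $\D$ admits $\C^r$ cell decomposition and some $\theta\in\D^r(M)$ has a graph which is closed in $\R^{n+1}$. Indeed, $(x,y)\mapsto(x,\theta(x),y)$ then embeds $Y$ as a closed subset of $\R^{n+1+k}$, and we apply (F1) and Proposition \ref{pro_app}.
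\end{rem}

\begin{lem}\label{lem_rel}
Let $M$ have the approximation property and let $Y$ be as in Definition \ref{dfn_ap}. If $H,\psi\in\D^0(Y)$ and $\psi$ vanishes on $H^{-1}(0)$, then $\psi$ is a limit of functions $Hu$ with $u\in\D^r(M\times\R^k)$.

Likewise, if $H,\psi$ are continuous functions on a compact subset of a Euclidean space and $\psi$ vanishes on $H^{-1}(0)$, then $\psi$ is a uniform limit of functions $Hu$ with $u$ polynomial.
\end{lem}

\begin{proof}
Given $\ep$, the function $\psi':=\operatorname{sign}(\psi)\max(|\psi|-\ep/2,0)$ vanishes near $H^{-1}(0)$. Hence $\psi'/H$, extended by $0$, is continuous. It suffices to approximate it within $\ep/(2+2|H|)$.
\end{proof}

\section{Multivalued retractions}

\subsection{The case of finite complexes}
This subsection is purely topological, and all the mappings in it are continuous.

\begin{dfn}\label{dfn_multi}
A \emph{tower} over a space $V$ is a sequence of spaces $Y_0=V$ and
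$$Y_j=\{(y,w_j)\in Y_{j-1}\times\CC: w_j^2=z_j(y)\},\qquad j=1,\dots,l,$$
where the $z_j:Y_{j-1}\to\CC$ are continuous. A \emph{multimap} $V\mto W$ is a tower over $V$ together with a continuous mapping $\varphi:Y_l\to W$. It \emph{extends} a mapping $\alpha:A\to W$, where $A\subset V$, if for all $x\in A$
$$z_1(x)=z_2(x,1)=\dots=z_l(x,\one)=1\qquad\text{and}\qquad\varphi(x,\one)=\alpha(x).$$
We say that $A$ is a \emph{multiretract} of $V$ if some multimap $V\mto A$ extends the identity of $A$.
\end{dfn}

Ordinary mappings are the multimaps with $l=0$. Towers can be pulled back by mappings. One can therefore compose a multimap $V\mto W$ with a multimap $W\mto W'$, by placing on top of $Y_l$ the pullback under $\varphi$ of the second tower. If the two multimaps extend $\alpha$ and $\alpha'$, and $\alpha'\circ\alpha$ is defined, then the composite extends $\alpha'\circ\alpha$. In particular, a multiretract of a multiretract is a multiretract.

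\begin{thm}\label{thm_top}
Every nonempty subcomplex $X$ of a finite CW complex $V$ is a multiretract of $V$.
\end{thm}

We are going to kill the homotopy groups of $X$ one cell at a time. In the three lemmas below, $n\ge2$, $X$ is a compact Hausdorff space, and $X\cup_ae^n$ is obtained by attaching an $n$-cell along $a:S^{n-1}\to X$.

\begin{lem}\label{lem_cell}
Let $\pi:Y=Y_l\to\Sigma$ be a tower over an $n$-sphere $\Sigma$ which is the union of two closed discs $D$ and $D^*$ with common boundary $S^{n-1}$. Assume that the $z_j$ do not vanish over $D$, and let $s_1,\dots,s_{2^l}$ be the sections of $\pi$ over $D$. Let $\psi:\pi^{-1}(D^*)\to W$ and $\beta_i:X\to W$ be such that $\psi\circ s_{i|S^{n-1}}$ is homotopic to $\beta_i\circ a$ for all $i$. Then $\beta_1$ extends to a multimap $X\cup_ae^n\mto W$.
\end{lem}

\begin{proof}
Let $o$ be the center of $D$. Multiplying each $w_j$ by a nonzero constant, and $z_j$ by its square, we may assume that $s_1(o)=(o,\one)$. Regard $X\cup_ae^n$ as the union of $D^*$ and the mapping cylinder $Z$ of $a$. Let $\kappa:X\cup_ae^n\to\Sigma$ be the identity on $D^*$, and let it map $Z$ radially onto $D$, collapsing $X$ to $o$. The pullback of $Y$ under $\kappa$ consists of $\pi^{-1}(D^*)$ and $2^l$ copies of $Z$, the $i$-th one being attached along $s_i(S^{n-1})$. Define $\varphi$ by $\psi$ on $\pi^{-1}(D^*)$, and by $\beta_i$ and the given homotopy on the $i$-th copy of $Z$.
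\end{proof}

We apply this to two classical branched coverings of the sphere, by a sphere and by a torus.

\begin{lem}\label{lem_sphere}
Let $\alpha,\beta:X\to W$ and $N\ge1$. Assume that $\beta\circ a$ is homotopic to $\alpha\circ a\circ\tau$, where $\tau:S^{n-1}\to S^{n-1}$ has degree $-N$. Then $\alpha$ extends to a multimap $X\cup_ae^n\mto W$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\CC\times\R^{n-1}$, with coordinates $(w_0,s)$, and choose $l$ with $2^l>N$. The tower $w_j^2=w_{j-1}$ has total space $Y\simeq\{(w_l,s):|w_l|^{2^{l+1}}+|s|^2=1\}$, which is a sphere. Away from $w_l=0$, the projection $\pi$ is an orientation preserving local diffeomorphism.

Let $D\subset\Sigma$ be a small round disc missing $\{w_0=0\}$. Then $\pi^{-1}(D^*)$ is a sphere with $2^l$ holes. Given integers $d_i$ whose sum is zero, it therefore admits a mapping $\theta$ to $S^{n-1}$ such that $\theta\circ s_i$ has degree $d_i$ on $S^{n-1}$. Take $d_1=\dots=d_N=1$, $d_{N+1}=-N$, and $d_i=0$ otherwise. We can then apply Lemma \ref{lem_cell} with $\psi:=\alpha\circ a\circ\theta$, $\beta_1=\dots=\beta_N:=\alpha$, $\beta_{N+1}:=\beta$, and the other $\beta_i$ constant.
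\end{proof}

A mapping on $\partial[0,1]^n\simeq S^{n-1}$ is \emph{periodic} if it factors through the image of $\partial[0,1]^n$ in $\R^n/\Z^n$.

\begin{lem}\label{lem_torus}
If $a$ is periodic, then $X$ is a multiretract of $X\cup_ae^n$.
\end{lem}

\begin{proof}
On the torus $Y:=(\R/2\Z)^n$, put $c_i:=\cos(\pi\theta_i)$ and $\sigma_i:=\sin(\pi\theta_i)$. For $0\le j\le n-1$, let $Y_j$ be the image of $Y$ under
$$(c_1,\dots,c_n,\sigma_1,\dots,\sigma_j,p_j),\qquad p_j:=\sigma_{j+1}\cdots\sigma_n.$$
Then $Y_{n-1}\simeq Y$, whereas
$$\Sigma:=Y_0=\Big\{(c,p_0)\in[-1,1]^n\times\R:p_0^2=\prod_i(1-c_i^2)\Big\}$$
is the double of a cube, hence a sphere.

Put $A:=1-c_j^2$ and $B:=\prod_{i>j}(1-c_i^2)$, so that $p_{j-1}^2=AB$. A fiber of $Y_j\to Y_{j-1}$ consists of the real solutions of $\sigma_j^2=A$, $p_j^2=B$, $\sigma_jp_j=p_{j-1}$. In terms of $w_j:=\sigma_j+ip_j$, these three equations are equivalent to
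$$w_j^2=A-B+2ip_{j-1},$$
because the right-hand side has modulus $A+B$. Thus the $Y_j$ form a tower over $\Sigma$.

Let $D:=\{p_0>0,\ \max_i|c_i|\le\eta\}$, with $\eta>0$ small. The $z_j$ do not vanish over $D$, and the sections over $D$ are given by
$$\theta_i=e_i\Big(\frac12-\frac{\arcsin c_i}{\pi}\Big),\qquad e\in\{\pm1\}^n,\quad e_1\cdots e_n=1.$$
Their images are equal cubes whose centers form a coset of the finite subgroup
$$\Lambda:=\{m\in\Z^n:m_1+\dots+m_n\text{ is even}\}/2\Z^n.$$
The union of these cubes is thus the preimage of a single small cube $D'$ of the torus $Y/\Lambda$. The sections induce homeomorphisms $\partial D\to\partial D'$ which differ by an even number of reflections, and hence are homotopic.

Identify $Y/\Lambda$ affinely with $\R^n/\Z^n$, so that $D'$ is centered at $(\frac12,\dots,\frac12)$. As $a$ is periodic, the radial projection from this point, followed by $a$, is a well-defined mapping from the punctured torus to $X$. Let $\psi$ be its pullback to the part of $Y$ that lies over $D^*$. For a suitable identification of $\partial D$ with $\partial[0,1]^n$, all the $\psi\circ s_{i|\partial D}$ are homotopic to $a$. We conclude by Lemma \ref{lem_cell}, with every $\beta_i$ equal to the identity.
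\end{proof}

We shall use two classical theorems.
\begin{enumerate}
\item[(S)] (Serre \cite[Chapter V]{Se}.) If $X$ is a finite complex, $k$ is odd and $c\in H^k(X;\Z)$, then some nonzero multiple of $c$ is the pullback of the generator of $H^k(S^k;\Z)$ under a mapping $X\to S^k$.
\item[(J)] (James \cite{Ja}, see \cite[Section 4.J]{Ha}.) Let $J_m$ be the quotient of $(S^k)^m$ in which two tuples are identified when they agree after deletion of the base points. Then $S^k=J_1\subset J_2\subset\cdots$, and the canonical mapping from $S^k$ to the loop space $\Omega S^{k+1}$ extends to a weak homotopy equivalence $\bigcup_mJ_m\to\Omega S^{k+1}$.
\end{enumerate}
Write $S^k=[0,1]^k/\partial[0,1]^k$. The space $J_m$ is obtained from $J_{m-1}$ by attaching one cell, with characteristic mapping $[0,1]^{mk}\to(S^k)^m\to J_m$. \emph{Its attaching mapping is therefore periodic.}

\begin{proof}[Proof of Theorem \ref{thm_top}]
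In the first three steps, $X$ is any nonempty finite CW complex.

\setcounter{step}{0}
\begin{step}
If $X'$ is obtained by joining two points $x_0,x_1$ of different components of $X$ by an edge $[0,1]$, then $X$ is a multiretract of $X'$.

Let $z_1:=1$ on $X$ and $z_1(s):=e^{2\pi is}$ on the edge. Then $Y_1$ consists of $X\times\{\pm1\}$, an arc from $(x_0,1)$ to $(x_1,-1)$, and an arc from $(x_0,-1)$ to $(x_1,1)$. Let $\varphi$ be equal to $x_0$ on the first arc and to $x_1$ on the second. Set $\varphi(x,1):=x$. Finally, set $\varphi(x,-1):=x_1$ on the component of $x_0$, and $\varphi(x,-1):=x_0$ elsewhere.
\end{step}

\begin{step}
Let $k\ge1$ and $a:S^k\to X$. If $a$ has finite order in $\pi_k(X)$, or if its class has infinite order in $H_k(X;\Z)$, then $X$ is a multiretract of $X\cup_ae^{k+1}$.

In the first case, apply Lemma \ref{lem_sphere} with $\alpha$ the identity and $\beta$ constant.

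In the second case, some $c\in H^k(X;\Z)$ does not vanish on $a$. We claim that there are $m,N\ge1$ and $\beta_0:X\to J_m$ such that $\beta_0\circ a$ is homotopic to a mapping $S^k\to J_1$ of degree $-N$. If $k$ is odd, this follows from (S) with $m=1$, after composing with a reflection if necessary. If $k$ is even, the same argument gives a mapping from the suspension of $X$ to $S^{k+1}$ whose composite with the suspension of $a$ has negative degree $-N$. By (J), its adjoint $X\to\Omega S^{k+1}$ lifts up to homotopy to $\bigcup_mJ_m$. By compactness, the lift and the required homotopy lie in some $J_m$. This proves the claim.

Let $W$ be obtained by gluing $J_m$ to $X$ along $a:J_1\to X$. Let $\alpha:X\to W$ be the inclusion, and let $\beta$ be the composite of $\beta_0$ with $J_m\to W$. By Lemma \ref{lem_sphere}, $\alpha$ extends to a multimap $X\cup_ae^{k+1}\mto W$. Moreover, $W$ is built from $X$ by successively attaching cells along periodic mappings, so $X$ is a multiretract of $W$ by Lemma \ref{lem_torus}. It remains to compose the two multimaps.
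\end{step}

\begin{step}
For every $d$, $X$ is a multiretract of a $d$-connected finite CW complex $X'$.

We enlarge $X$ repeatedly, using that multiretractions compose. Step 1 makes it connected. We then attach a $2$-cell along the commutator of each pair in a finite set of generators of $\pi_1$. These attaching mappings are periodic, so Lemma \ref{lem_torus} applies, and $\pi_1$ becomes abelian.

Suppose now that we have reached a $(k-1)$-connected finite complex with $\pi_k$ abelian, $k\ge1$. By the Hurewicz theorem $\pi_k\simeq H_k$. This group is finitely generated, and Step 2 applies to each of its elements. Attaching a $(k+1)$-cell along a generator gives a complex of the same kind whose $\pi_k$ has fewer generators. After finitely many such attachments the complex is $k$-connected.
\end{step}

To conclude, take $d=\dim V$. The inclusion $X\to X'$ then extends to a mapping $V\to X'$, which we compose with the multiretraction $X'\mto X$.
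\end{proof}

\subsection{The definable case}
We define \emph{$Q$-towers} and \emph{$Q$-multimaps} as in Definition \ref{dfn_multi}, with the condition $w_j\in Q(z_j(y))$ in place of $w_j^2=z_j(y)$. The meaning of ``extends'' is unchanged. Each level $Y_j$ of a $Q$-tower is closed in $V\times\CC^j$ and proper over $V$.

\begin{lem}\label{lem_convert}
A mapping that extends to a multimap also extends to a $Q$-multimap.
\end{lem}

\begin{proof}
If $z\ne0$ and $w\in Q(z)$, then $w^2=\pm z|z|$. Set $\nu(z,w):=w/\sqrt{|z|}$ if the sign is $+$, $\nu(z,w):=iw/\sqrt{|z|}$ if it is $-$, and $\nu(0,0):=0$. Then $\nu$ is continuous, $\nu(z,w)^2=z$, and $\nu(1,1)=1$. Given a tower $(Y_j,z_j)$, define a $Q$-tower $(\hat Y_j,\hat z_j)$ and mappings $\nu_j:\hat Y_j\to Y_j$ by
$$\nu_0:=\mathrm{id},\qquad\hat z_j:=z_j\circ\nu_{j-1},\qquad\nu_j(y,w):=\big(\nu_{j-1}(y),\nu(\hat z_j(y),w)\big),$$
and replace $\varphi$ with $\varphi\circ\nu_l$.
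\end{proof}

We next put $Q$-multimaps in a normal form. Let $V\subset\R^n$. Given mappings $u_j:V\times\CC^{j-1}\to\CC$ for $j=1,\dots,l$ and $v:V\times\CC^l\to\R^n$, consider the expressions
\begin{equation}\label{eq_normal}
\begin{aligned}
\tilde z_j&=1+\Big(t^2+\sum_{i<j}|w_i-1|^2\Big)\,u_j(x,w_1,\dots,w_{j-1}),\\
\tilde\varphi&=x+\Big(t^2+\sum_{i\le l}|w_i-1|^2\Big)\,v(x,w_1,\dots,w_l).
\end{aligned}
\end{equation}

\begin{lem}\label{lem_normal}
Let $\gamma:V\to\R$ be continuous, let $U\subset\R^n$ be an open set containing $X:=\gamma^{-1}(0)$, and let a $Q$-multimap $V\mto U$ extend the inclusion of $X$. Assume that
\begin{enumerate}[(a)]
\item $V$ is compact, or
\item all the data are definable and $V$ is a $\C^r$ submanifold with the approximation property.
\end{enumerate}
Then there are $u_j$ and $v$, polynomial in case (a) and definable $\C^r$ in case (b), such that \eqref{eq_normal} with $t=\gamma(x)$ defines a $Q$-multimap $V\mto U$. This $Q$-multimap extends the inclusion of $X$.
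\end{lem}

\begin{proof}
Let $(Y_j,z_j,\varphi)$ be the given $Q$-multimap, and set $t=\gamma(x)$ throughout. The factors in parentheses in \eqref{eq_normal} vanish exactly on $X\times\{\one\}$, where $z_j=1$ and $\varphi=x$. By Lemma \ref{lem_rel}, we can thus make $\tilde z_j$ arbitrarily close to $z_j$ on $Y_{j-1}$, and $\tilde\varphi$ arbitrarily close to $\varphi$ on $Y_l$.

We make these choices from the top down. Choose $v$ so that the open set $O_l:=\tilde\varphi^{-1}(U)\subset V\times\CC^l$ contains $Y_l$. Suppose that an open neighborhood $O_j$ of $Y_j$ in $V\times\CC^j$ has been defined. The open set $O'_j$ of \eqref{eq_Oprime} contains the graph of $z_j$. We can therefore choose $u_j$ so that the open set
$$O_{j-1}:=\{y\in V\times\CC^{j-1}:(y,\tilde z_j(y))\in O'_j\}$$
contains $Y_{j-1}$. In the end $O_0=V$. By induction on $j$, the $j$-th level of the $Q$-tower defined by the $\tilde z_j$ lies in $O_j$. Hence $\tilde\varphi$ maps its top level into $U$. The last assertion is clear from \eqref{eq_normal}.
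\end{proof}

\begin{pro}\label{pro_retr}
Let $X$ be a nonempty closed definable subset of a definable set $M\subset\R^n$, and let $U\subset\R^n$ be a definable open set containing $X$. The inclusion of $X$ extends to a definable $Q$-multimap $M\mto U$.
\end{pro}

\begin{proof}
Take $K$, $p$ and $q$ as in (F2), and realize $K$ as a subcomplex of a simplex $V\subset\R^m$. By (F1) and the convexity of $V$, the mappings $p$ and $q$ extend to $\bar p\in\D^0(M,V)$ and $\bar q\in\D^0(\R^m,\R^n)$. By Theorem \ref{thm_top} and Lemma \ref{lem_convert}, the inclusion of $K$ extends to a $Q$-multimap $V\mto\bar q^{-1}(U)$. By case (a) of Lemma \ref{lem_normal}, with $\gamma$ the distance to $K$, we may take it semialgebraic. Composing it with $\bar p$ and $\bar q$, we get a definable $Q$-multimap $M\mto U$ which extends $q\circ p$. Let $Y$ be its top level and $\varphi_0:Y\to U$ its mapping.

We now correct $\varphi_0$ by Borsuk's homotopy extension argument. The set $A:=X\times\{\one\}$ is closed in $Y$, and on it $\varphi_0$ is definably homotopic in $U$ to $(x,\one)\mapsto x$. By (F1), there is $H\in\D^0(Y\times[0,1],\R^n)$ which equals $\varphi_0$ on $Y\times\{0\}$ and equals this homotopy on $A\times[0,1]$. The set $B$ of those $y$ for which $H(\{y\}\times[0,1])\not\subset U$ is closed, definable, and disjoint from $A$. Take $\lambda\in\D^0(Y,[0,1])$ equal to $1$ on $A$ and to $0$ on $B$, and replace $\varphi_0$ with $y\mapsto H(y,\lambda(y))$.
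\end{proof}

\section{Extension of $\C^r$ functions}

We first treat the manifolds that have the approximation property. We then deduce from this case that, under $\C^r$ cell decomposition, all definable submanifolds have it.

\subsection{Manifolds with the approximation property}
In this subsection, $M\subset\R^n$ is a definable $\C^r$ submanifold with the approximation property and $U$ is a definable open subset of $M$. In the next proposition the function $\gamma$ is only required to be continuous. This is what will allow us to construct global equations.

\begin{pro}\label{pro_key}
Let $\gamma\in\D^0(M)$ have a nonempty zero set $X\subset U$. There are a definable open neighborhood $W$ of $\Gamma_\gamma$ in $M\times\R$ and an elementary operator $E:\C^r(U)\to\C^r(W)$ such that, whenever $(x,0)\in W$, we have $x\in U$ and $Ef(x,0)=f(x)$ for all $f$.
\end{pro}

\begin{proof}
Let $\rho:\Omega\to M$ be a tubular neighborhood and put $\hat U:=\rho^{-1}(U)$. By Proposition \ref{pro_retr} and case (b) of Lemma \ref{lem_normal}, there are definable $\C^r$ mappings $u_j,v$ such that \eqref{eq_normal} with $t=\gamma(x)$ defines a $Q$-multimap $M\mto\hat U$.

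We now regard $t$ as an independent variable. Then $\tilde z_j$ is a definable $\C^r$ mapping on $M\times\R\times\CC^{j-1}$, and $\tilde\varphi$ is one on $M\times\R\times\CC^l$. Let
$$c(w):=\tfrac14(1+w+w^2+w^3),$$
so that $c(1)=1$ and $c(i)=c(-1)=c(-i)=0$. Given $f\in\C^r(U)$, we define open sets $W_j\subset M\times\R\times\CC^j$ and functions $F_j:W_j\to\CC$ by downward induction. We start with $W_l:=\tilde\varphi^{-1}(\hat U)$ and $F_l:=f\circ\rho\circ\tilde\varphi$, and we set
\begin{align*}
W_{j-1}&:=\{y:\{y\}\times Q(\tilde z_j(y))\subset W_j\},\\
F_{j-1}(y)&:=\sum_{k=0}^3c(i^kw)\,F_j(y,i^kw),\qquad w\in Q(\tilde z_j(y)).
\end{align*}
By Lemma \ref{lem_trace}, every $F_j$ is $\C^r$. Put $W:=W_0$ and $Ef:=\operatorname{Re}F_0$. The set $W$ contains $\Gamma_\gamma$, by the choice of the $u_j$ and $v$. Choosing an element of $Q(z)$ semialgebraically in $z$, we see that $E$ has the form \eqref{eq_elem}, with $4^l$ terms.

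Let $(x,0)\in W$. By \eqref{eq_normal}, $\tilde z_j(x,0,\one)=1$ for all $j$ and $\tilde\varphi(x,0,\one)=x$. Since $Q(1)=\{1,i,-1,-i\}$, we obtain successively that $(x,0,\one)\in W_j$ and $F_{j-1}(x,0,\one)=F_j(x,0,\one)$. For $j=l$, this yields $x\in\hat U\cap M=U$ and $F_0(x,0)=f(x)$.
\end{proof}

\begin{pro}\label{pro_ext}
Let $g\in\D^r(M)$ have a nonempty zero set $X\subset U$. There is an elementary operator $T:\C^r(U)\to\C^r(M)$ such that $Tf=f$ on $X$ for all $f$, and $(Tf)_{|U}-f\in g\cdot\D^r(U)$ for all $f\in\D^r(U)$.
\end{pro}

\begin{proof}
Apply Proposition \ref{pro_key} to $\gamma:=g$ and set $Tf(x):=Ef(x,g(x))$. Then $Tf=f$ on $X$. Let $f$ be definable. On the open neighborhood $\{x:(x,0)\in W\}$ of $X$, Lemma \ref{lem_div} gives
$$Tf(x)-f(x)=g(x)\cdot\Delta(Ef)(x,g(x)).$$
The last factor and the function $(Tf-f)/g$ on $U\setminus X$ glue to an element of $\D^r(U)$.
\end{proof}

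\begin{pro}\label{pro_eq}
Let $h\in\D^r(U)$ be nonnegative, with a nonempty zero set $X$ which is closed in $M$. There is $g\in\D^r(M)$, with zero set $X$, such that $g_{|U}$ is the product of $h$ and a unit of $\D^r(U)$.
\end{pro}

\begin{proof}
Take $\chi\in\D^0(M,[0,1])$ equal to $1$ near $X$ and with support in $U$. The function $\gamma:=\chi h+1-\chi$ has zero set $X$ and coincides with $h$ near $X$. Let $W$ and $E$ be given by Proposition \ref{pro_key}, and put $G:=Eh$. We shall obtain $g$ as a simple root $t=g(x)$ of an equation
$$\Psi(x,t):=G(x,t)+a(x)t+b(x)t^2=0.$$

We first choose $a,b\in\D^0(M)$ so that $\gamma$ is a simple root. Let $L(x,t):=(G(x,t)-\gamma(x))/t$ for $t\ne0$. Near $X$ we have $\gamma(x)=h(x)=G(x,0)$, so $L$ coincides with $\Delta G$ near $X\times\{0\}$. Hence $L$ and $\partial_tL$ extend continuously to a neighborhood of $\Gamma_\gamma$. Set
$$b(x):=-\partial_tL(x,\gamma(x)),\qquad a(x):=-1-L(x,\gamma(x))-b(x)\gamma(x).$$
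As $\Psi=\gamma+t(L+a+bt)$, we get $\Psi=0$ and $\partial_t\Psi=-1$ on $\Gamma_\gamma$.

By Lemma \ref{lem_tube}, there is $\eta\in\D^+(M)$ such that the tube $\{|t-\gamma(x)|\le\eta(x)\}$ lies in $W$ and $\partial_t\Psi<-\frac12$ on it. Replace $a$ and $b$ with approximations in $\D^r(M)$, so close that the resulting function $\tilde\Psi\in\D^r(W)$ satisfies
$$|\tilde\Psi-\Psi|<\frac\eta2\qquad\text{and}\qquad|\partial_t\tilde\Psi-\partial_t\Psi|<\frac12$$
on the tube. On each fiber of the tube, $\tilde\Psi$ has negative derivative and takes opposite signs at the ends. It therefore has a unique zero $t=g(x)$ there, and $g\in\D^r(M)$ by the implicit function theorem.

If $g(x)=0$, then $(x,0)\in W$, so that $x\in U$ and $h(x)=\tilde\Psi(x,0)=0$. Thus $g$ has no zero outside $X$. On the open neighborhood $\{|\gamma|<\eta\}$ of $X$, both $(x,0)$ and $(x,g(x))$ lie in the tube, and
$$0=\tilde\Psi(x,g(x))=h(x)+g(x)\cdot\Delta\tilde\Psi(x,g(x)).$$
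The last factor is negative, by the mean value theorem. Hence $g$ vanishes on $X$, and $g/h$ extends from $U\setminus X$ to a unit $e$ of $\D^r(U)$ with $g_{|U}=eh$.
\end{proof}

\subsection{Arbitrary submanifolds of $\R^n$}

\begin{pro}\label{pro_all}
If $\D$ admits $\C^r$ cell decomposition, then every definable $\C^r$ submanifold of $\R^n$ has the approximation property.
\end{pro}

\begin{proof}
A submanifold is closed in its tubular neighborhood. By Remark \ref{rem_ap}, it is thus enough to find, on every definable open set $\Omega\subset\R^n$, a nonnegative $\theta\in\D^r(\Omega)$ which tends to $+\infty$ at each boundary point of $\Omega$. We argue by induction on the dimension of $Z:=\R^n\setminus\Omega$, taking $\theta=0$ if $Z$ is empty.

By cell decomposition, there is a closed definable set $Z'\subset Z$ of smaller dimension such that $X:=Z\setminus Z'$ is a $\C^r$ submanifold. The open set $\Omega':=\R^n\setminus Z'$ carries a function $\theta'$ as above, and hence has the approximation property. The set $X$ is closed in $\Omega'$, and the square of the distance to $X$ is $\C^r$ on a tubular neighborhood of $X$. By Proposition \ref{pro_eq}, $X$ is the zero set of some $g\in\D^r(\Omega')$. We can then take $\theta:=\theta'+g^{-2}$ on $\Omega=\Omega'\setminus X$.
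\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $h:=h_1^2+\dots+h_k^2$. If $X$ is empty, then $h$ is a unit and we take all the $g_i$ equal to $1$. Assume that $X\ne\emptyset$. We claim that there are a function $g_0\in\D^r(M)$ satisfying the conclusion of Proposition \ref{pro_eq}, and an operator $T$ satisfying the conclusion of Proposition \ref{pro_ext} with $g=g_0$.

If $\D$ admits $\C^r$ cell decomposition, this follows from Proposition \ref{pro_all}. If $X$ is compact, take a tubular neighborhood $\rho:\Omega\to M$, and consider on $\hat U:=\rho^{-1}(U)$ the function
$$\hat h(x):=h(\rho(x))+|x-\rho(x)|^2.$$
It extends $h$ and has zero set $X$. By stereographic projection, we regard $\hat U$ as an open subset of $S^n$. The sphere has the approximation property and $X$ is closed in it, so the two propositions give $\hat g_0$ and $\hat T$ on $S^n$. We set $g_0:=\hat g_{0|M}$ and $Tf:=\hat T(f\circ\rho)_{|M}$. This proves the claim.

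As $g_{0|U}\in I$, assertion (i) holds with $g:=Tf$. For (ii), put $g_i:=Th_i$ for $1\le i\le k$. On $U$, the function $g_i-h_i$ is a multiple of $g_0$. Hence $g_0,\dots,g_k$ generate $I$, and their common zero set is $X$.

It remains to show that if $F\in\D^r(M)$ and $F_{|U}\in I$, then $F\in(g_0,\dots,g_k)$. Write $F=\sum_{i=0}^ka_ig_i$ on $U$, with $a_i\in\D^r(U)$. The function $F-\sum_i(Ta_i)g_i$ is a multiple of $g_0$ in $\D^r(U)$. Since $g_0$ has no zero on $M\setminus X$, it is a multiple of $g_0$ in $\D^r(M)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sub}]
Let $\rho:\Omega\to M$ and $\rho_X:\Omega_X\to X$ be tubular neighborhoods. Let $U$ be the set of those $x\in M\cap\Omega_X$ for which the closed box with opposite vertices $x$ and $\rho_X(x)$ lies in $\Omega$. It is a definable open neighborhood of $X$ in $M$. We apply the preceding proof to the components $h_1,\dots,h_n$ of $x-\rho_X(x)$ on $U$. The operator $f\mapsto T(f\circ\rho_X)$ satisfies (i).

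The differentials of the $h_i$ span the conormal spaces of $X$, and hence so do those of the $g_i$. Let $F\in\D^r(M)$ vanish on $X$. For $x\in U$, go from $\rho_X(x)$ to $x$ by changing one coordinate at a time, and apply Lemma \ref{lem_div} to each increment of $F\circ\rho$. This writes $F_{|U}$ as $\sum_ia_ih_i$ with $a_i\in\D^r(U)$. By Theorem \ref{thm_main}(ii), $F\in(g_0,\dots,g_n)$.
\end{proof}

\begin{rem}
Take for $\D$ the semialgebraic structure and $r=\omega$. Theorem \ref{thm_main} then contains Theorem \ref{thm_ef}. Moreover, by Lemma \ref{lem_trace}, the operator that we have constructed also preserves the class $\C^\infty$. For a closed Nash submanifold of $\R^n$ there is thus a single semialgebraic formula \eqref{eq_elem} which extends smooth functions to smooth functions and analytic functions to analytic functions, and which preserves definability in every expansion of the real field.
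\end{rem}

\subsection{Extension of mappings}

\begin{thm}\label{thm_maps}
Let $X\subset M\subset\R^n$ and $N\subset\R^p$ be nonempty definable $\C^r$ submanifolds, with $X$ closed in $M$. Let $F:M\to N$ be a mapping whose restriction to $X$ is definable and $\C^r$, and let $\mathcal E$ be the set of elements of $\D^r(M,N)$ that coincide with $F$ on $X$.
\begin{enumerate}[(i)]
\item If $\D$ admits $\C^r$ cell decomposition and $F\in\D^0(M,N)$, then $F$ lies in the closure of $\mathcal E$ for Efroymson's topology.
\item If $M$ is compact and $F$ is $\C^\infty$, then $F$ lies in the closure of $\mathcal E$ for the $\C^\infty$ topology.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm_sub}, $F_{|X}$ has an extension $G\in\D^r(M,\R^p)$. Let $g_0,\dots,g_k$ be the generators given by that theorem. In case (i), Proposition \ref{pro_all} and Lemma \ref{lem_rel} show that $F-G$ is a limit of mappings $(\sum_ig_i^2)\,u$ with $u\in\D^r(M,\R^p)$. In case (ii), a $\C^\infty$ partition of unity gives $F-G=\sum_ig_i\theta_i$ with $\theta_i$ of class $\C^\infty$, and we approximate the $\theta_i$ by polynomial mappings. In both cases, $F$ is a limit of elements of $\D^r(M,\R^p)$ that coincide with it on $X$. We compose them with the retraction of a tubular neighborhood of $N$.
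\end{proof}

\begin{cor}
In every o-minimal structure, each compact definable $\C^r$ submanifold $X$ of $\R^n$ is the image of a Nash submanifold under a definable $\C^r$ diffeomorphism of $\R^n$.
\end{cor}

\begin{proof}
By Nash's theorem \cite{Na}, there is a compact Nash submanifold $X'$ of $\R^n$ which is arbitrarily $\C^1$ close to $X$. The tubular retraction onto $X$ induces a definable $\C^r$ diffeomorphism $X'\to X$ which is isotopic to the inclusion of $X'$. It therefore extends to a compactly supported $\C^\infty$ diffeomorphism $F$ of $\R^n$, which we regard as a diffeomorphism of $S^n=\R^n\cup\{\infty\}$. Apply Theorem \ref{thm_maps}(ii) to $F$ and the submanifold $X'\cup\{\infty\}$. A close enough approximation is a diffeomorphism of $S^n$ which fixes $\infty$ and maps $X'$ onto $X$.
\end{proof}

\end{document}
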